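\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Scheduling Parallel Machines with Predictions\\ and the Cost of Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheduler often knows job sizes only up to some multiplicative distortion $\mu$. We consider minimizing total flow time online on $m\ge2$ identical machines in this setting. If $P$ is the ratio of the largest to the smallest size, the best known competitive ratio is $O(\mu\log P)$, while known lower bounds give only $\Omega(\mu+\log P)$. We close this gap for both deterministic and randomized algorithms. For all $P\ge\mu$, the optimal randomized ratio is $\Theta(\mu+\log P)$ and the optimal deterministic ratio is $\Theta(\mu\log(2P/\mu))$. The costs of prediction error and of parallelism therefore add when randomization is allowed, and multiply when it is not.
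\end{abstract}

\section{Introduction}

Good schedules favor short jobs, but a system rarely knows how long a job will run. More often it has a prediction that is correct up to some factor $\mu$. For total flow time, the sum of the times that jobs spend in the system, the cost of such predictions on one machine is understood: the optimal competitive ratio is $\Theta(\mu)$ \cite{ALT22,GKPW}. The cost of having several machines is also understood when sizes are exact. It is $\Theta(\log P)$, where $P$ is the ratio of the largest to the smallest size \cite{LR}.

Here we ask what happens when both difficulties are present. Azar, Peretz and Touitou \cite{APT} gave an $O(\mu\log P)$-competitive algorithm, which to our knowledge is the best bound known. The two lower bounds above yield only $\Omega(\mu+\log P)$. We show that each expression is the right answer, for a different class of algorithms.

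Our main result is a randomized $O(\mu+\log P)$-competitive algorithm, which is optimal. It gives priority to jobs with small predictions, but lowers the priority of a group of jobs once the group has left enough capacity unused. This bounds the work by which the algorithm can fall behind. The risk is that the displaced jobs are nearly finished and pile up. We prevent this with a randomized last-come first-served rule, which we analyze backwards in time.

We then show that randomization is necessary. Every deterministic algorithm has ratio $\Omega(\mu\log(2P/\mu))$, so the algorithm of \cite{APT} is optimal among deterministic algorithms whenever $P\ge\mu^2$. On one machine, by contrast, randomization does not change the order of the ratio as a function of $\mu$.

The randomized algorithm migrates jobs. It needs no knowledge of $P$, of the number of jobs, or of how far sizes may be underestimated. To attain the optimal ratio it does need a bound on how far they may be overestimated, as is available in the model of \cite{ALT21}. Without one it remains $O(\mu\log P)$-competitive for $P\ge\mu$.

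\section{Related Work}

With exact sizes, shortest remaining processing time is optimal on one machine. Leonardi and Raz \cite{LR} showed that it is $O(\log P)$-competitive on parallel machines. They also showed that for $m\ge2$ every randomized algorithm has ratio $\Omega(\log P)$, a result we use. Our comparison of remaining work class by class follows their analysis.

With no size information, Motwani, Phillips and Torng \cite{MPT} proved lower bounds of $\Omega(n^{1/3})$ for deterministic and $\Omega(\log n)$ for randomized algorithms on $n$ jobs. We borrow their device of ending an instance with a long stream of small jobs. Kalyanasundaram and Pruhs \cite{KP} introduced exponentially distributed thresholds to keep nearly finished jobs from accumulating in a multilevel queue. Becchetti and Leonardi \cite{BL} showed that this approach is $O(\log n)$-competitive on one machine and $O(\log n\log P)$-competitive on several. We use exponential variables for the same purpose. In our algorithm, however, level changes are triggered by unused capacity rather than by age, and the bound has no dependence on $n$.

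Azar, Leonardi and Touitou introduced distortion for flow time on one machine and obtained ratio $O(\mu^2)$ when a bound on it is known \cite{ALT21}. They later removed that assumption, improved the ratio to $O(\mu\log\mu)$, and proved a randomized lower bound of $\Omega(\mu)$ \cite{ALT22}. Gupta, Kumar, Panigrahi and Wang \cite{GKPW} reached $O(\mu)$. Recent work also treats estimates that arrive while a job is running, again on one machine \cite{GKLSY}.

The closest work is \cite{APT}. Its algorithm for parallel machines does not migrate jobs and does not need to know $\mu$. Our lower bounds apply even to algorithms that migrate jobs and know both $\mu$ and $P$.

\section{The Cost of Distortion}

\subsection{The Model}

There are $m$ machines of unit speed, with free preemption and migration. As usual we allow processor sharing, so a schedule gives each job a rate in $[0,1]$, with the rates summing to at most $m$. Job $j$ has release time $r_j$, size $p_j>0$ and prediction $y_j>0$. The algorithm learns $y_j$ on release and learns $p_j$ only on completion. A job is \emph{alive} between these times, and its \emph{age} is the work it has received.

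If $N(t)$ is the number of alive jobs, the total flow time is $F=\int N(t)\,dt$. Its minimum over all offline schedules satisfies $\OPT\ge V$, where $V=\sum_jp_j$. A randomized algorithm is judged by $\E[F]/\OPT$ on instances fixed in advance.

We assume that
\[
y_j/\alpha\le p_j\le\beta y_j
\]
for some $\alpha,\beta\ge1$, and call $\mu=\alpha\beta$ the \emph{distortion}. If $\alpha$ is known, rescaling the predictions reduces to the case $\alpha=1$, $\beta=\mu$.

\subsection{A Simple Algorithm}\label{sec:simple}

We begin with a deterministic algorithm that recovers the order of the known bound and shows where the product comes from.

Job $j$ is placed in \emph{level} $k_j=\lfloor\log_2y_j\rfloor$. Each level keeps its jobs in order of entry. The first $m$ of them, or all if there are fewer, form its \emph{front}, and the rest form its \emph{rear}. Lower levels have priority. If level $i$ holds $n_i$ jobs, the capacity offered to level $\ell$ is
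\[
c_\ell=\Big(m-\sum_{i<\ell}n_i\Big)^+ .
\]
Level $\ell$ works at total rate $\min\{c_\ell,n_\ell\}=c_\ell-c_{\ell+1}$ and passes on $c_{\ell+1}$. For now, the front jobs share this rate equally. The total rate of all levels is $\min\{m,N\}$, so
\begin{equation}\label{eq:busy}
\int\min\{m,N(t)\}\,dt=V.
\end{equation}

Fix a comparison schedule, with alive set $A^*(t)$ and flow times $F_j^*$. Let $U_\ell(t)$ be the algorithm's remaining work in levels at most $\ell$. Let $U^*_\ell(t)$ be the comparison schedule's remaining work on released jobs with $k_j\le\ell$. Since $2^{k_j}>y_j/2$,
\begin{equation}\label{eq:geometric}
\sum_\ell\frac{U^*_\ell(t)}{2^\ell}
\le\sum_{j\in A^*(t)}p_j\sum_{\ell\ge k_j}2^{-\ell}
\le4\sum_{j\in A^*(t)}\frac{p_j}{y_j}.
\end{equation}

When the levels up to $\ell$ hold fewer than $m$ jobs, $U_\ell\le m\beta2^{\ell+1}$. At all other times they work at rate $m$, so $U_\ell-U^*_\ell$ does not increase. Hence
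\begin{equation}\label{eq:naive}
U_\ell\le U^*_\ell+2\beta m2^\ell .
\end{equation}
Rear jobs are untouched and have size at least $2^\ell/\alpha$, so $n_\ell\le3\mu m+\alpha U^*_\ell/2^\ell$. If $\Lambda_0$ levels are used, summing gives
\[
N(t)\le3\mu\Lambda_0\min\{m,N(t)\}+4\mu|A^*(t)|,
\]
where the case $N(t)<m$ is trivial. By \eqref{eq:busy}, the competitive ratio is at most $3\mu\Lambda_0+4\mu$.

Suppose in addition that $\alpha=1$ and that sizes are known to lie in $[1,P]$, with $P\ge\mu$. Moving each prediction to the nearest point of $[1,P/\mu]$ preserves $y_j\le p_j\le\mu y_j$. We may therefore take $\Lambda_0\le\log_2(2P/\mu)$.

\subsection{General Bounds}

\begin{definition}
Consider instances on $m$ machines with $1\le p_j\le P$ and $y_j\le p_j\le\mu y_j$. Let $\mathcal D_m(\mu,P)$ and $\mathcal R_m(\mu,P)$ be the best competitive ratios of deterministic and of randomized algorithms that know $m$, $\mu$ and $P$.
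\end{definition}

\begin{theorem}\label{thm:main}
For $m\ge2$, $P\ge2$ and $1\le\mu\le P$,
\[
\mathcal R_m(\mu,P)=\Theta(\mu+\log P),\qquad
\mathcal D_m(\mu,P)=\Theta\big(\mu\log(2P/\mu)\big),
\]
with absolute constants.
\end{theorem}

We have just proved the deterministic upper bound. Section~\ref{sec:det} proves the deterministic lower bound. The randomized lower bound combines $\Omega(\log P)$ from \cite{LR} with $\Omega(\mu)$, which we verify for every $m$ in the appendix.

The randomized upper bound follows from a stronger statement, in which each job pays only for its own underestimation. Put
\[
h=1+\Big\lfloor\log_2\max_j\max\{p_j,y_j\}\Big\rfloor,\qquad
\Lambda=h-\min_jk_j+1 .
\]
If the sizes are within a factor $P$ of each other, then $\Lambda\le\log_2(\mu P)+3$.

\begin{theorem}\label{thm:alg}
There is a randomized online algorithm, whose only parameter is $m$, such that for every instance with $y_j\le\alpha p_j$ for all $j$, where $\alpha\ge1$, and for every comparison schedule,
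\[
\E[F]\le\alpha\Big(28\sum_j\frac{p_j}{y_j}F_j^*+112\,\Lambda V\Big).
\]
\end{theorem}

The competitive ratio is thus $O(\mu+\alpha\log(2\mu P))$ in general. For $\alpha=1$ it is $O(\mu+\log P)$.

Because the bound is linear in the errors, it also covers random predictions. Suppose that $1\le y_j\le p_j\le P$, and that the predictions are random given the release times and sizes. The optimal schedule does not depend on them, so the expected ratio is at most
\[
28\max_j\E[p_j/y_j]+112(\log_2P+3).
\]
For example, when sizes and predictions are drawn from a joint density as in \cite{Mitz}, the worst-case distortion can be replaced by the largest conditional mean of $p/y$ given $p$.

\section{Randomized Scheduling}

The product in Section~\ref{sec:simple} comes from the factor $\beta$ in \eqref{eq:naive}. A few underestimated jobs can leave machines unused for a long time, and then delay many small jobs that arrive later. We remove this factor by moving such jobs up a level.

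\subsection{Promotions and Lanes}

We keep the levels, fronts, rears and capacities of Section~\ref{sec:simple}, and add two rules.

\medskip\noindent\textbf{Promotions.}
Level $\ell$ has a \emph{meter} $M_\ell$. It is reset to zero whenever the level is empty, and otherwise increases at rate $c_{\ell+1}$. When it reaches $6m2^\ell$, all jobs of the level are \emph{promoted}, as one batch, to the end of level $\ell+1$.

The meter moves only when $n_\ell<c_\ell\le m$, so a batch has fewer than $m$ jobs. Simultaneous events are handled in the following order: completions, then promotions from the highest level down, then releases.

\medskip\noindent\textbf{Lanes.}
Level $\ell$ has $m$ \emph{lanes}, each of speed $c_\ell/m$. When a batch enters level $\ell$, its $i$th job is assigned to lane $i$. The job also draws an independent \emph{patience}, exponentially distributed with mean $2^\ell$. Jobs released directly into the level belong to no lane.

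Each lane offers its speed to those of its jobs that are in the rear, newest first. A job with positive patience passes the offer on, and loses patience at the offered rate. The first job with no patience left takes the offer and is processed at that rate. Whatever part of the level's total rate $\min\{c_\ell,n_\ell\}$ is not taken in this way is shared equally by the front.

\medskip
These rates are feasible. If the rear is nonempty, the front has $m$ jobs and can absorb any rate up to $c_\ell$. If the rear is empty, the lanes take nothing. Identity \eqref{eq:busy} still holds. There are finitely many events, since promotions from level $\ell$ are at least $6\cdot2^\ell$ time units apart and all work ends in finite time.

Two properties follow directly from the rules.
\begin{itemize}
\item[(P1)] The evolution of the levels below $\ell$ does not depend on the patience values drawn in levels $\ell$ and above. That evolution determines $c_\ell(\cdot)$ and the times, members and remaining work of all batches entering level $\ell$.
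\item[(P2)] Between two consecutive batches entering level $\ell$, we have $\int c_\ell\,dt\ge6m2^{\ell-1}=3m2^\ell$.
\end{itemize}

\subsection{Remaining Work}

We first check that promotions do not create too many levels.

\begin{lemma}\label{lem:levels}
No job is promoted out of level $h$. Hence at most $\Lambda$ levels are used.
\end{lemma}

\begin{proof}
Jobs reach level $h$ only in batches, and every size is less than $2^h$. Suppose a batch enters while the level is empty. Its jobs consume less than $m2^h$ work in total. The level passes on capacity only while each of its jobs runs at rate one. This lasts less than $2^h$ in total, so less than $m2^h$ is passed on while the batch is present.

Thus the meter stays below its threshold, and the level is empty again before it has been offered $2m2^h$ units of capacity. By (P2) this happens before the next batch arrives. Induction on the batches finishes the proof.
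\end{proof}

The next lemma is \eqref{eq:naive} without the distortion. As before, $U_\ell$ refers to the jobs currently in levels at most $\ell$, and $U^*_\ell$ to the jobs with $k_j\le\ell$.

\begin{lemma}\label{lem:work}
At all times, $U_\ell\le U^*_\ell+12m2^\ell$.
\end{lemma}

\begin{proof}
We prove by induction on $\ell$ that
\begin{equation}\label{eq:invariant}
U_\ell\le U^*_\ell+6m2^\ell+M_\ell
\end{equation}
at all times, including between simultaneous events. This suffices because $M_\ell\le6m2^\ell$. Below the lowest level used, $U_\ell=0$.

Whenever level $\ell$ is empty, and in particular just after it is promoted, the induction hypothesis gives
\[
U_\ell=U_{\ell-1}\le U^*_{\ell-1}+12m2^{\ell-1}\le U^*_\ell+6m2^\ell .
\]
While the level is nonempty, $U_\ell$ falls at rate $m-c_{\ell+1}$, the meter rises at rate $c_{\ell+1}$, and $U_\ell^*$ falls at rate at most $m$. So $U_\ell-U_\ell^*-M_\ell$ does not increase. A release adds the same amount to $U_\ell$ and $U_\ell^*$, and a promotion from any other level changes neither. Hence \eqref{eq:invariant} is preserved.
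\end{proof}

\subsection{Nearly Finished Jobs}

A bound on work does not limit the number of jobs that have very little work left. Call an alive job in a lane of level $\ell$ \emph{short} if its remaining work is less than $2^\ell$, and \emph{long} otherwise. We show that the short jobs in the rear can be charged to the long ones.

We start with one lane, measuring work in units of $2^\ell$ and numbering its jobs from newest to oldest. Let $z_1,\dots,z_n>0$, $g_0\ge0$ and $g_1,\dots,g_n\ge3$ be fixed numbers. Let $\xi_1,\dots,\xi_n$ be independent exponential variables with mean one. Define
\begin{equation}\label{eq:lane}
I_1=g_0,\qquad
x_u=\min\{z_u,(I_u-\xi_u)^+\},\qquad
I_{u+1}=I_u-x_u+g_u .
\end{equation}
Here $z_u$ is the work that job $u$ brings, $I_u$ is the capacity offered to it, and $x_u$ is the work it receives. The job is finished if $x_u=z_u$, short if $0<z_u-x_u<1$, and long otherwise. Let $S_v$ and $L_v$ count the short and the long jobs among $1,\dots,v$, and put
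\[
Z=\max_{0\le v\le n}(S_v-6L_v).
\]

\begin{lemma}\label{lem:lane}
For every integer $k\ge1$, $\Pr[Z\ge k]\le2(4/5)^k$. In particular, $\E Z\le8$ and $\E Z^2\le72$.
\end{lemma}

\begin{proof}
Let $\theta_u$ be $5/4$, $(4/5)^6$ or $1$ according as job $u$ is short, long or finished. Let $\varphi(I)=1+e^{-I}$. We claim that
\begin{equation}\label{eq:drift}
\E[\theta_u\varphi(I_{u+1})\mid\xi_1,\dots,\xi_{u-1}]\le\varphi(I_u).
\end{equation}

Condition on $\xi_1,\dots,\xi_{u-1}$, which fixes $I=I_u$, and write $z=z_u$. The job is unfinished exactly when $\xi_u>I-z$. This has probability $w=\min\{1,e^{z-I}\}$.

If the job is finished, then $I\ge z$ and $I_{u+1}\ge I-z+3$. Since $e^{-3}<1/20$, this gives $\varphi(I_{u+1})\le1+w/20$. If it is unfinished, then $I_{u+1}\ge3$ and $\varphi(I_{u+1})\le21/20$. Let $\bar\theta$ be the mean of $\theta_u$ given that the job is unfinished. The left side of \eqref{eq:drift} is at most
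\begin{equation}\label{eq:step}
(1-w)\Big(1+\frac w{20}\Big)+\frac{21}{20}w\bar\theta
\le1+w\Big(\frac{21}{20}\bar\theta-\frac{19}{20}\Big).
\end{equation}

If $z\ge1$, the job is long exactly when $\xi_u\ge I-z+1$. By memorylessness, this has probability at least $1/e$ given that the job is unfinished. Therefore
\[
\bar\theta\le\frac54\Big(1-\frac1e\Big)+\frac{(4/5)^6}{e}<\frac9{10},
\]
and \eqref{eq:step} is at most $1$.

If $z<1$, then $\bar\theta=5/4$ and $w\le e^{1-I}$. So \eqref{eq:step} is at most $1+\frac{29e}{80}e^{-I}<\varphi(I)$. This proves the claim.

It follows that $\theta_1\cdots\theta_v\,\varphi(I_{v+1})$ is a nonnegative supermartingale in $v$. It starts at $\varphi(I_1)\le2$ and is always at least $(5/4)^{S_v-6L_v}$. The maximal inequality gives the tail bound. Summing the tail bound with weights $1$ and $2k-1$ gives the two moment bounds.
\end{proof}

We now return to the algorithm. Let $S^{(\ell)}(t)$ and $L^{(\ell)}(t)$ count the short and the long lane jobs in the rear of level $\ell$.

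\begin{lemma}\label{lem:short}
For every fixed $t$ and $\ell$, the excess
\[
X_\ell(t)=\big(S^{(\ell)}(t)-6L^{(\ell)}(t)-9m\big)^+
\]
satisfies $\E X_\ell(t)\le18$.
\end{lemma}

\begin{proof}
Condition on all patience values drawn in levels below $\ell$. For a given lane, number all jobs assigned to it by time $t$ from newest to oldest. In units of $2^\ell$, define the following.
\begin{itemize}
\item $z_u$ is the remaining work of job $u$ on entry, and $\xi_u$ is its initial patience.
\item $g_0$ is the lane's capacity $\int c_\ell/m$ between the entry of job $1$ and time $t$.
\item $g_u$ is the lane's capacity between the entries of jobs $u+1$ and $u$. For the oldest job we set $g_u=3$.
\end{itemize}
By (P1), the $z_u$ and $g_u$ are fixed, and the $\xi_u$ are independent within and across lanes. By (P2), $g_u\ge3$ for $u\ge1$. Applying \eqref{eq:lane} to each lane therefore defines independent variables $Z_1,\dots,Z_m$ to which Lemma~\ref{lem:lane} applies.

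Suppose the rear is nonempty at time $t$, as otherwise $X_\ell(t)=0$. In a given lane, the jobs that entered the level after the last of the $m$ current front jobs form an initial segment $1,\dots,v$. The current front jobs have been ahead of each of them throughout its stay. So none of them has been in the front or been promoted out of the level, and they have been served only by their lane.

The capacity offered to such a job $u$ is the lane's capacity since its entry, less what jobs $1,\dots,u-1$ took. Job $u$ lets the first $\xi_u$ units pass and then takes up to $z_u$. Thus \eqref{eq:lane} describes jobs $1,\dots,v$ exactly, and the unfinished ones are precisely the lane's rear jobs at time $t$. Although $v$ is random, $Z$ is a maximum over all $v$. Hence
\[
S^{(\ell)}(t)-6L^{(\ell)}(t)\le Y,\qquad Y=Z_1+\dots+Z_m .
\]

Under our conditioning, $\E Y\le8m$ and $\operatorname{Var}Y\le72m$. Since $(x-m)^+\le x^2/(4m)$ for every real $x$,
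\[
\E(Y-9m)^+\le\E(Y-\E Y-m)^+\le\frac{\operatorname{Var}Y}{4m}\le18 .\qedhere
\]
\end{proof}

\subsection{Total Flow Time}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A rear job of level $\ell$ that belongs to no lane has never been processed, so its remaining work is at least $2^\ell/\alpha$. The same lower bound holds for long jobs. There are therefore at most $\alpha U_\ell/2^\ell$ rear jobs of these two kinds together.

The other jobs of the level are at most $m$ front jobs and at most $6L^{(\ell)}+9m+X_\ell$ short rear jobs. By Lemma~\ref{lem:work},
\[
n_\ell\le10m+7\alpha\frac{U_\ell}{2^\ell}+X_\ell
\le94\alpha m+7\alpha\frac{U^*_\ell}{2^\ell}+X_\ell .
\]

Let $B$ be the set of times at which a single unit-speed machine that never idles unnecessarily would be busy on this instance. The set $B$ is not random and has measure $V$. Our algorithm works at total rate at least one whenever it has a job, so $N(t)=0$ outside $B$.

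Summing over the $\Lambda$ levels of Lemma~\ref{lem:levels} and using \eqref{eq:geometric}, we obtain
\[
N(t)\le94\alpha\Lambda\min\{m,N(t)\}
+28\alpha\sum_{j\in A^*(t)}\frac{p_j}{y_j}
+\mathbf 1_B(t)\sum_\ell X_\ell(t).
\]
Again the case $N(t)<m$ is trivial. Integrate over $t$ and take expectations. By \eqref{eq:busy} and Lemma~\ref{lem:short}, the three terms contribute at most $94\alpha\Lambda V$, $28\alpha\sum_j(p_j/y_j)F_j^*$ and $18\Lambda V$.
\end{proof}

\section{Deterministic Scheduling}\label{sec:det}

We now prove that $\mathcal D_m(\mu,P)=\Omega(\mu\log(2P/\mu))$ for $m\ge2$. For $\mu<304$ this follows from the $\Omega(\log P)$ bound of \cite{LR}, so we assume $\mu\ge304$.

The instance ends with a standard \emph{stream}: $m$ jobs of size and prediction $1$ are released at each of the times $T,T+1,\dots,T+H-1$. Suppose the algorithm has $X$ jobs with remaining work at least $1$ at time $T$. By time $T+t$, for $t<H$, it completes at most $mt$ of these jobs and the stream jobs, while at least $mt$ stream jobs have arrived. Its flow time is therefore at least $HX$. An offline schedule with $X^*$ jobs left at time $T$ can serve the stream on arrival and pay $H(m+X^*)+O(1)$ as $H\to\infty$.

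We will arrange that $X=\Omega(m\mu\log(2P/\mu))$ and $X^*=0$.

\subsection{The Adversary}

Set
\[
a=16\Big\lfloor\frac{\mu}{304}\Big\rfloor,\qquad
q=\Big\lfloor\frac m2\Big\rfloor,\qquad
Q=\frac{ma}{16},\qquad
K=1+\Big\lfloor\log_{128}\frac P\mu\Big\rfloor .
\]
Then $a\ge16$, $\mu/38\le a\le\mu/19$, and $m/3\le q\le m/2$.

There are $K$ consecutive \emph{phases}, with scales $b=128^{K-1},\dots,128,1$ in that order. Jobs released in the phase of scale $b$ have prediction $b$, and we call them $b$-jobs.

The phase of scale $b$ starts with \emph{rounds} of length $2ab$. At the start of each round, $ma+q$ jobs are released. Rounds continue until at least $Q$ $b$-jobs are alive at the end of one. The phase then closes with a \emph{pause} of length $5ab$, in which nothing is released. Let $T$ be the end of the last phase.

The adversary chooses the size of a $b$-job by watching the algorithm, according to the following rules.
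\begin{enumerate}
\item During its own round, the job completes on reaching age $b$, provided that fewer than $ma$ jobs of that round have completed.
\item During later rounds of its phase, it completes on reaching age $12ab$.
\item During the pause of its phase, it completes on receiving $b$ units of work within the pause, provided that more than $Q$ $b$-jobs are alive.
\item During later phases, it completes on reaching age $18ab$.
\item If it is alive at time $T$, its size is its age plus $b$.
\end{enumerate}
Ties are resolved one job at a time, and each rule applies through the last instant of its period.

An alive $b$-job has age at most $2ab$ after its own round, less than $12ab$ when the pause begins, and less than $17ab$ when the pause ends. The rules are therefore consistent. Every $b$-job has size in $[b,19ab]\subseteq[b,\mu b]\subseteq[1,P]$. Since the algorithm is deterministic, it behaves in the same way on the fixed instance that results.

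\subsection{The Online Schedule}

\begin{lemma}\label{lem:round}
Consider a round of scale $b$. Every job of the round that survives it spends at least $(a-1)b$ time units in the round without being processed. At least $\frac38mab$ of the round's capacity is idle or is spent on jobs released earlier.
\end{lemma}

Here time without processing means elapsed time minus work received.

\begin{proof}
A job of the round can pass age $b$ only after $ma$ jobs of the round have completed, which takes time at least $ab$. So each job receives at most $b$ work in the first half of the round. This proves the first claim.

Work beyond age $b$ goes to at most $q$ jobs, and only in the second half. The jobs of the round therefore receive at most $(ma+q)b+qab$ of the capacity $2mab$. What remains is at least
\[
\big(ma-q(a+1)\big)b\ge\frac{m(a-1)b}2\ge\frac38mab .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
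For every scale $b$, between $Q$ and $2ma$ $b$-jobs are alive throughout the pause of that phase, and at least $Q/2$ are alive at time $T$.
\end{lemma}

\begin{proof}
At least $q$ jobs survive each round in which they are released. The first $G$ rounds have capacity $2mabG$, so at most $mG/6$ jobs complete in them by rule 2. Hence at least $qG-mG/6\ge mG/6$ $b$-jobs are alive after $G$ rounds.

The phase thus has at most $6Q/m=3a/8$ rounds, and its length is at most $\frac34a^2b+5ab\le2a^2b$. When the pause begins, the number of alive $b$-jobs is at least $Q$ and less than $Q+ma+q\le2ma$. Rule 3 keeps it at least $Q$.

All later phases together have capacity at most $2ma^2b/127$. Completing a $b$-job by rule 4 takes at least $ab$ of this capacity. So at most $2ma/127\le Q/2$ $b$-jobs complete after their phase.
\end{proof}

At time $T$, the algorithm therefore has at least $KQ/2$ jobs, each with remaining work at least $1$.

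\subsection{The Offline Schedule}

We use Horn's feasibility criterion \cite{Horn}, with time reversed. A set of jobs can be completed by time $T$ on $m$ machines with preemption if and only if $p_j\le T-r_j$ for all $j$ and, for every release time $s$,
\begin{equation}\label{eq:horn}
\sum_j\big(p_j-(s-r_j)^+\big)^+\le m(T-s).
\end{equation}

\begin{lemma}\label{lem:offline}
All jobs released in the $K$ phases can be completed by time $T$.
\end{lemma}

\begin{proof}
The condition $p_j\le T-r_j$ is clear for jobs that the algorithm completes by time $T$. Any other $b$-job has $b$ work left, and by Lemma~\ref{lem:round} it has waited at least $(a-1)b\ge b$. So the condition holds for it too.

Now let $s$ be the start of a round of scale $b$. Call a job \emph{new} if $r_j\ge s$. Call it \emph{old} if $r_j<s$ and it is alive at time $s$. Jobs completed by time $s$ contribute nothing to \eqref{eq:horn}. Let $w_j$ be the work that the algorithm gives job $j$ during $[s,T]$.

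A new job contributes $w_j$ plus its remaining work at time $T$. An old job $j$ has some scale $b_j\ge b$. It has waited at least $(a-1)b_j$ before time $s$, and has at most $b_j$ work left at time $T$. It therefore contributes at most
\[
\big(w_j-(a-2)b_j\big)^+=w_j-\min\{w_j,(a-2)b_j\}.
\]
So the left side of \eqref{eq:horn} is at most $m(T-s)+\rho-\Delta$, where $\rho$ is the remaining work of the new jobs at time $T$, and
\[
\Delta=(\text{idle capacity in }[s,T])+\sum_{j\text{ old}}\min\{w_j,(a-2)b_j\}.
\]
It remains to show that $\Delta\ge\rho$.

Let $\nu\ge Q$ be the number of $b$-jobs alive at the end of the phase. By Lemma~\ref{lem:count}, each smaller scale leaves at most $2ma$ jobs. Hence
\[
\rho\le\nu b+\frac{2mab}{127}\le\nu b+\frac{mab}{16}.
\]

Suppose first that $\nu=Q$, so that $\rho\le mab/8$. In the round starting at $s$, at least $\frac38mab$ of the capacity is idle or is spent on old jobs. An old job that receives work $x$ in this round has $x\le2ab$. Since $a\ge6$, it contributes at least $x/3$ to $\Delta$. Thus $\Delta\ge mab/8\ge\rho$.

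Suppose instead that $\nu>Q$. Then the proviso in rule 3 held throughout the pause, so each $b$-job received at most $b$ work in it. The pause has capacity $5mab$ and involves at most $2ma$ $b$-jobs. Hence at least $3mab$ of its capacity is idle or is spent on jobs of larger scale.

Such a job $j$ is old, and it receives at most $5ab\le128(a-2)b\le(a-2)b_j$ work in the pause. All of this work counts towards $\Delta$. So $\Delta\ge3mab$, whereas $\rho\le2mab+mab/16$.
\end{proof}

We now append the stream and let $H\to\infty$. Lemmas~\ref{lem:count} and~\ref{lem:offline} give
\[
\mathcal D_m(\mu,P)\ge\frac{KQ}{2m}=\frac{Ka}{32}
\ge\frac{\mu}{1216}\Big(1+\Big\lfloor\log_{128}\frac P\mu\Big\rfloor\Big).
\]
Together with the appendix, this completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the order of the optimal competitive ratio for total flow time on identical machines with distorted predictions, with and without randomization. A deterministic algorithm can be made to pay for the distortion again at every size scale. A randomized algorithm pays for it only once. When $\mu=\log P$, for example, the two ratios are $\Theta(\log^2P)$ and $\Theta(\log P)$.

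Two refinements remain open. We do not know whether the ratio $O(\mu+\log P)$ is attainable with no bound on overestimation, or whether it is attainable without migration.

\appendix
\section{Proof of the $\Omega(\mu)$ bound for randomized algorithms}

We adapt the single-machine argument of \cite{MPT,ALT22} to any $m$. We may assume that $d=\lfloor\mu\rfloor\ge3$. By Yao's principle, it suffices to consider a deterministic algorithm on a random instance.

Release $n$ jobs at time $0$, all with prediction $1$. Their sizes are independent copies of $\min\{G,d\}$, where $G$ is a positive integer with $\Pr[G>i]=2^{-i}$. Let $\kappa=n2^{1-d}$ be the expected number of jobs of size $d$. Define the fixed time $T$ by
\[
mT=\E V-d\kappa/2 .
\]
The algorithm's expected remaining work at time $T$ is at least $d\kappa/2$.

Condition on the history up to time $T$, and consider an alive job with age in $[i,i+1)$ for an integer $i$. If $i\le d-2$, its expected remaining work is at most $2$, and its remaining work exceeds $1$ with probability $1/2$. If $i=d-1$, it has size $d$ and at most one unit of work left. Let $X$ be the number of jobs with remaining work at least $1$. Then $d\kappa/2\le4\E X+\kappa$, and so
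\[
\E X\ge(d-2)\kappa/8 .
\]

An offline schedule sets aside the jobs of size $d$ and list-schedules the others. If their total size is $W$, they finish by time $W/m+d$. Now $\E W=mT-d\kappa/2$ and $\operatorname{Var}W\le nd^2$. For fixed $m$ and $d$, Chebyshev's inequality shows that they all finish by time $T$ with probability $1-O(1/n)$. The number $X^*$ of jobs left at time $T$ therefore satisfies $\E X^*\le\kappa+O(1)$. For large $n$, this gives $m+\E X^*\le3\kappa$.

Appending the stream of Section~\ref{sec:det} and letting $H\to\infty$ yields
\[
\mathcal R_m(\mu,P)\ge\frac{\E X}{m+\E X^*}\ge\frac{\lfloor\mu\rfloor-2}{24}.
\]

\end{document}
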